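# The fundamental theorem of partiality without boundedness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lanfranchi and Lemay proved that restriction categories are 2-equivalent to *bounded* inclusion categories and to *bounded* partial categories. We remove the boundedness hypothesis. Arbitrary inclusion categories, and arbitrary partial categories, are 2-equivalent to a class of join restriction categories generated by their prime maps. The equivalence extends to categories whose inclusions need not have pullbacks. We also determine exactly which inclusion categories come from restriction semicategories, and prove that every inclusion category embeds fully in a universal bounded one.

## 1. Introduction

### Previous results

Cockett and Lack [CL] proved that split restriction categories are 2-equivalent to categories with a stable system of monics. Lanfranchi and Lemay [LL, §12] treated all restriction categories. Their *fundamental theorem of partiality* is the chain

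$$\mathsf{RCat}\simeq\mathsf{LCat}\simeq\mathsf{BNCat}\simeq\mathsf{BPCat},$$

together with a lax version. The terms are restriction categories, local categories, bounded inclusion categories and bounded partial categories. *Bounded* means that each object lies below a unique maximal object. This excludes sets with subset inclusions, spaces with subspace inclusions, and most other familiar examples. For unbounded categories, [LL, §11] proves that inclusion and partial categories are equivalent to each other, but gives no counterpart among restriction categories.

Related results avoid maximal objects by assuming something else.

* **Meets.** Gould and Hollings [GH] identify left restriction semigroups with inductive constellations. Haag, Lautenschlaeger and Tamusiunas [HLT] extend this to semigroupoids. Two-sided versions are in [DP] and [HT]. In all of these, each connected component of the order is a meet-semilattice.
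* **Images.** Gould and Stokes [GS2] identify constellations with range with IS-categories, in which each morphism is uniquely a surjection followed by an inclusion.

### New results

We assume neither maximal objects, nor meets, nor images. Stone spaces with clopen inclusions form an inclusion category that fails all three assumptions (§8).

| Categories with inclusions | Restriction structures | Source |
|---|---|---|
| bounded inclusion categories | restriction categories | [LL] |
| inclusion categories with meets in each component | restriction semicategories with local units | Theorem B |
| all inclusion categories, or all partial categories | stable Alexandrov restriction categories | Theorem A(2) |
| pre-inclusion categories (pullbacks not required) | Alexandrov restriction categories | Theorem A(1) |

Each row is a 2-equivalence, and the classes on the left increase strictly. Theorem C shows in addition that bounds can be adjoined freely without creating or identifying morphisms between the old objects.

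Theorems A and C are the main new results. Theorem B is a counterpart, for inclusion categories, of the constellation theorems above.

Our construction uses three earlier ideas: forgetting the codomain of a morphism, as in the canonical congruences of [GS1]; forming the union of a system of inclusions, as [ABSS] do for directed systems; and completing by down-sets, as in the join completion of [Guo]. The key additional fact is Lemma 4.1, which shows that the union behaves well even when the order is not directed and has no meets.

**Conventions.** Composition is diagrammatic: $fg$ means $f$ and then $g$. Categories are small relative to some universe. A 2-equivalence is a 2-functor that is an isomorphism on hom-categories and surjective on objects up to isomorphism. Orders on objects are antisymmetric; Remark 8.3 treats the weaker convention of [LL].

## 2. Definitions and statements

### Categories with inclusions

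Let $\mathbb C$ be a category with a partial order on its objects. Suppose given monomorphisms $\iota_{UA}:U\to A$ for $U\le A$, called *inclusions*, with $\iota_{AA}=1_A$ and $\iota_{VU}\iota_{UA}=\iota_{VA}$. A morphism $k:Z\to A$ *lands in* $U\le A$ if it factors through $\iota_{UA}$. A *component* of $\mathbb C$ always means a connected component of the order.

We call $\mathbb C$ a **pre-inclusion category** if:

* **(N1)** If $U,V\le A$ and $\iota_{UA}$ lands in $V$, then $U\le V$.
* **(N2)** If $k:Z\to A$ and $f:A\to B$, and $kf$ lands in $V\le B$, then there is $U\le A$ such that $k$ lands in $U$ and $\iota_{UA}f$ lands in $V$.

A *preimage* $f^{-1}V$ is an object $U\le A$ such that, for every $k$, the morphism $k$ lands in $U$ if and only if $kf$ lands in $V$. Equivalently, $\iota_{UA}$ is a pullback of $\iota_{VB}$ along $f$. Preimages are unique by (N1), and their existence implies (N2).

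An **inclusion category** is a pre-inclusion category with all preimages. This restates axioms I.1–I.6 of [LL]. It is *bounded* exactly when each component has a greatest element.

We use three 2-categories.

* $\mathsf{WNCat}_{\rm lax}$ consists of pre-inclusion categories, inclusion-preserving functors and natural transformations.
* $\mathsf{NCat}_{\rm lax}$ consists of inclusion categories, *inclusion functors* (those preserving inclusions and preimages) and natural transformations.
* $\mathsf{NCat}$ has the same objects and 1-cells as $\mathsf{NCat}_{\rm lax}$. Its 2-cells are the *total* transformations, whose naturality squares at inclusions are pullbacks.

A partial category axiomatises the operations $f\mapsto\iota_{UA}f$ and $f\mapsto(f^{-1}V\to V)$. We use only the resulting 2-equivalences $\mathsf{NCat}_{\rm lax}\simeq\mathsf{PCat}_{\rm lax}$ and $\mathsf{NCat}\simeq\mathsf{PCat}$ of [LL, §11].

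### Restriction structures

A **restriction semicategory** $S$ is a category without the requirement of identities, together with maps $\overline f:X\to X$, for $f:X\to Y$, satisfying

$$\overline f f=f,\qquad \overline f\,\overline g=\overline g\,\overline f,\qquad \overline{\overline g f}=\overline g\,\overline f,\qquad f\,\overline g=\overline{fg}\,f$$

whenever the composites are defined. If $S$ has identities, it is a restriction category.

The maps $\overline f$ are called *projections*. The projections on an object form a meet-semilattice under composition. Putting $f\le g$ when $f=\overline f g$ gives a partial order, preserved by composition and by the bar. A *restriction semifunctor* preserves composition and the bar. A *restriction functor* also preserves identities.

Given a set $\mathcal B$ of projections, call a map $s$ *basic* if $\overline s\in\mathcal B$. We call $\mathcal B$ a **basis** if:

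* **(B1)** On each object, the members of $\mathcal B$ form a nonempty connected poset.
* **(B2)** Every basic $s$ satisfies $se=s$ for some projection $e$. For every such $e$, there is $q\in\mathcal B$ with $q\le e$ and $sq=s$.

The category $\mathbf L[S,\mathcal B]$ has the members of $\mathcal B$ as objects. A morphism $p\to q$ is a map $s$ with $\overline s=p$ and $sq=s$. Composition and the order on objects are those of $S$. For $p\le q$, the inclusion is $p:p\to q$.

We need two kinds of basis.

**All projections.** Say that $S$ has *local units* if each object carries a projection and each map $f$ satisfies $fe=f$ for some projection $e$. Then all projections form a basis, and we write $\mathbf L[S]$. For a restriction category, this is the local category of [LL].

**Prime projections.** Parallel maps are *compatible* if $\overline f g=\overline g f$. A *join restriction category* has joins of all pairwise compatible sets, including empty ones, and composition preserves these joins on both sides. A map $s$ is *prime* if $s\le\bigvee f_i$ implies $s\le f_i$ for some $i$.

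A join restriction category $\mathbb X$ is **Alexandrov** if every projection is a join of prime projections, and the prime projections on each object form a nonempty connected poset. In other words, the projections on each object are the open sets of a connected Alexandrov space. The prime projections form a basis (Lemma 3.4), and we write $\mathbf P[\mathbb X]$ for the resulting category. It is a full subcategory of $\mathbf L[\mathbb X]$.

### Morphisms

A **prehomomorphism** $F:(S,\mathcal B)\to(S',\mathcal B')$ sends objects to objects, and basic maps $s:X\to Y$ to basic maps $Fs:FX\to FY$. For basic $r,s,t$ we require:

* **(M1)** $F\overline s=\overline{Fs}$.
* **(M2)** If $r\le st$, then $Fr\le Fs\,Ft$.

This is the inequality $F(st)\le Fs\,Ft$ of inverse semigroup theory [Law], stated so that $st$ need not be basic.

A **transformation** $\alpha:F\Rightarrow G$ assigns a map $\alpha_p:FX\to GX$ to each $p\in\mathcal B$ on $X$, with $\overline{\alpha_p}=Fp$ and

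$$Fs\,\alpha_q=\alpha_{\overline s}\,Gs\qquad(s\text{ basic},\ q\in\mathcal B,\ sq=s).\tag{T}$$

It is *total* if $\alpha_p\,Gu=\alpha_u$ for all $u\le p$ in $\mathcal B$. Composition and whiskering are componentwise.

A pair $(s,v)$ is *admissible* if $s$ is basic, $v\in\mathcal B$, and some $q\in\mathcal B$ satisfies $sq=s$ and $v\le q$. We call $(S,\mathcal B)$ **stable** if $sv$ is basic for every admissible pair. A prehomomorphism between stable structures is **stable** if $F(sv)=Fs\,Fv$ for every admissible pair.

Let $\mathsf{Alex}_{\rm lax}$ consist of Alexandrov restriction categories with their prime bases, prehomomorphisms and transformations. Restricting to stable objects and 1-cells gives $\mathsf{SAlex}_{\rm lax}$. Restricting further to total transformations gives $\mathsf{SAlex}$. Being Alexandrov or stable is a property of a restriction category and involves no extra data.

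### The theorems

**Theorem A.**

1. $\mathbf P:\mathsf{Alex}_{\rm lax}\to\mathsf{WNCat}_{\rm lax}$ is a 2-equivalence.
2. It restricts to give 2-equivalences
$$\mathsf{SAlex}_{\rm lax}\simeq\mathsf{NCat}_{\rm lax}\simeq\mathsf{PCat}_{\rm lax},\qquad \mathsf{SAlex}\simeq\mathsf{NCat}\simeq\mathsf{PCat}.$$
3. Every invertible 1-cell of $\mathsf{Alex}_{\rm lax}$ extends uniquely to an isomorphism of restriction categories. Thus each pre-inclusion category is isomorphic to $\mathbf P[\mathbb X]$ for an Alexandrov $\mathbb X$ that is unique up to isomorphism of restriction categories.

**Theorem B.** For an inclusion category $\mathbb C$, the following are equivalent:

* (a) $\mathbb C\cong\mathbf L[S]$ for a restriction semicategory $S$ with local units.
* (b) $\mathbb C$ is isomorphic to a down-closed full subcategory of a bounded inclusion category.
* (c) Any two objects in the same component have a meet.

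Moreover, $\mathbf L$ is a 2-equivalence from such semicategories, with prehomomorphisms and transformations, to the full sub-2-category of $\mathsf{WNCat}_{\rm lax}$ on these $\mathbb C$. Under it:

1. Restriction semifunctors correspond to inclusion functors preserving these meets.
2. Restriction categories correspond to bounded inclusion categories. Between them, restriction semifunctors correspond to all inclusion functors, and restriction functors correspond to those preserving maximal objects.
3. Transformations between restriction functors are the restriction natural transformations of [LL], and the two notions of totality agree.

Parts 2 and 3 contain the equivalence $\mathsf{RCat}\simeq\mathsf{BNCat}$ of [LL] and its lax version.

**Theorem C.** On underlying ordinary categories, $\mathbf L:\mathsf{RCat}\to\mathsf{NCat}$ has a left adjoint $\mathbf E$. Each unit $\eta:\mathbb C\to\mathbf L[\mathbf E\mathbb C]$ is full, faithful, injective on objects and order-reflecting. Consequently:

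1. Up to isomorphism, inclusion categories are exactly the full subcategories of local categories $\mathbf L[\mathbb X]$ that are closed under preimages.
2. Inclusion functors $\mathbb C\to\mathbb D$ correspond bijectively to restriction functors $\mathbf E\mathbb C\to\mathbf E\mathbb D$ that send each projection $\eta A$ to some $\eta B$.

The 1-cells in Theorem A are defined only on prime maps. Lemma 5.1 identifies those that extend to join-preserving restriction functors. Some departure from $\mathsf{RCat}$ is unavoidable, since $\mathsf{RCat}$ and $\mathsf{NCat}$ are not even biequivalent (Proposition 8.2).

## 3. Bases

We use the following standard consequences of the restriction axioms [CL, §2.1], whose proofs do not involve identities. Here $e$ is a projection.

$$\overline{fg}=\overline{f\,\overline g}\le\overline f,\qquad \overline{ef}=e\overline f,\qquad ef\le f,\qquad fe=\overline{fe}\,f\le f.$$

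Directly from the definition of the order,

$$f\le g\ \text{ and }\ \overline g\le\overline f\quad\Longrightarrow\quad f=g.\tag{1}$$

**Lemma 3.1.** If $k\overline f=k$, then $kfe=kf$ if and only if $k\,\overline{fe}=k$.

*Proof.* We have $\overline{kf}=\overline k$ and $\overline{kfe}=\overline{k\,\overline{fe}}$. By (1), each condition is equivalent to $\overline{kfe}=\overline k$. ∎

**Lemma 3.2.** $\mathbf L[S,\mathcal B]$ is a pre-inclusion category. If $s:p\to q$ is a morphism, $v\le q$ is an object, and $sv$ is basic, then $s^{-1}v=\overline{sv}$.

*Proof.* Following a morphism by an inclusion does not change its underlying map. So inclusions are monic, and $k$ lands in $u$ exactly when $ku=k$. This gives (N1).

Let $k:r\to p$. By Lemma 3.1, $ks$ lands in $v$ exactly when $k\,\overline{sv}=k$. This proves the formula for preimages.

For (N2), suppose $k\,\overline{sv}=k$. By (B2), there is $u\in\mathcal B$ with $u\le\overline{sv}\le p$ and $ku=k$. Then $usv=u\,\overline{sv}\,s=us$, so $\iota_{up}s$ lands in $v$. ∎

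**Proposition 3.3.** Prehomomorphisms $(S,\mathcal B)\to(S',\mathcal B')$ correspond bijectively to inclusion-preserving functors $\mathbf L[S,\mathcal B]\to\mathbf L[S',\mathcal B']$. Transformations correspond bijectively to natural transformations. These bijections respect identities and all compositions.

If both structures are stable, then stable prehomomorphisms correspond to inclusion functors, and the two notions of totality agree.

*Proof.* **Step 1.** Given (M1), condition (M2) is equivalent to:

* **(M2′)** If $s,t$ are basic and $s\overline t=s$, then $F(st)=Fs\,Ft$.

Here $st$ is basic because $\overline{st}=\overline s$.

Assume (M2) and $s\overline t=s$. Then $F(st)\le Fs\,Ft$ and $\overline{Fs\,Ft}\le F\overline s=\overline{F(st)}$, so (1) gives equality.

Conversely, assume (M2′), and let $r\le st$ with $r,s,t$ basic. Put $p=\overline r$, so that $p\le\overline{st}\le\overline s$. Then $p\overline s=p$ and $ps\overline t=p\,\overline{st}\,s=ps$. Hence
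$$Fr=F(pst)=Fp\,Fs\,Ft\le Fs\,Ft,$$
since $Fp$ is a projection by (M1).

**Step 2.** By (M1) and (M2′), a prehomomorphism induces an inclusion-preserving functor. This functor determines it, because every object carries a member of $\mathcal B$ and every basic map underlies a morphism.

Conversely, let $H$ be an inclusion-preserving functor. By (B1), it sends all members of $\mathcal B$ on an object $X$ to projections on a single object, which we call $FX$. For basic $s$, choose $q\in\mathcal B$ with $sq=s$, and let $Fs$ be the map underlying $H(s:\overline s\to q)$.

If $q'$ is another choice, then $sqq'=s$. So (B2) gives $q''\le q,q'$ in $\mathcal B$ with $sq''=s$. The morphisms $s:\overline s\to q$ and $s:\overline s\to q'$ are each $s:\overline s\to q''$ followed by an inclusion. Since $H$ preserves inclusions, $Fs$ is independent of the choice.

Now (M1) holds because $H$ preserves domains and identities, and (M2′) holds because $H$ preserves composition. By construction, $F$ induces $H$.

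**Step 3.** Taking $s=q=p$ in (T) gives $\alpha_p=\alpha_p\,Gp$. So $\alpha_p$ is a morphism $Fp\to Gp$, and (T) is exactly naturality. Identities and compositions are given by the same formulas on both sides. In particular, prehomomorphisms and transformations satisfy the 2-category axioms.

**Step 4.** Suppose both structures are stable. By Lemma 3.2, the functor induced by $F$ preserves preimages exactly when $F\overline{sv}=\overline{Fs\,Fv}$ for all admissible $(s,v)$. Since $F(sv)\le Fs\,Fv$, this is equivalent by (1) to stability of $F$.

For $u\le p$, equation (T) gives $\alpha_u=Fu\,\alpha_p$. The naturality square at $\iota_{up}$ is a pullback exactly when $\overline{\alpha_p\,Gu}=Fu$. Since $\alpha_p\,Gu=\overline{\alpha_p\,Gu}\,\alpha_p$, this holds exactly when $\alpha_p\,Gu=\alpha_u$. ∎

**Lemma 3.4.** In an Alexandrov restriction category, $s$ is prime if and only if $\overline s$ is prime. Every map is the join of the primes below it, and the prime projections form a basis.

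*Proof.* First, the bar preserves joins. Let $f=\bigvee f_i$ and $e=\bigvee\overline{f_i}\le\overline f$. Then $ef=\bigvee\overline{f_i}f=f$, so $e=\overline f$.

If $s\le\bigvee f_i$, then $s=\bigvee\overline s f_i$. Hence $s$ is prime exactly when every expression $s=\bigvee s_i$ has a term equal to $s$. The mutually inverse, join-preserving maps $t\mapsto\overline t$ and $e\mapsto es$ identify the maps below $s$ with those below $\overline s$. This proves the first claim.

The second follows from $f=\overline ff=\bigvee pf$, where $p$ ranges over the prime projections below $\overline f$.

Condition (B1) is part of the definition. For (B2), we always have $s1=s$. If $s$ is prime and $se=s$, then $s=\bigvee sq$ over the prime projections $q\le e$. So $s=sq$ for one of them. ∎

## 4. The restriction category of germs

Fix a pre-inclusion category $\mathbb C$. For $f:Z\to A$ and $g:Z\to B$, write $f\sim g$ if there are $U\le A,B$ and $h:Z\to U$ with
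$$f=h\iota_{UA},\qquad g=h\iota_{UB}.$$

**Lemma 4.1.** The relation $\sim$ is an equivalence relation, preserved by precomposition. Equivalent parallel morphisms are equal.

*Proof.* Only transitivity is not immediate from the definition. Let $f\sim g$ be witnessed by $(U,h)$, and let $g\sim f'$ be witnessed by $(V,h')$, where $f':Z\to A'$.

The morphism $g=h\iota_{UB}$ lands in $V$. By (N2), we can write $h=w\iota_{WU}$ for some $W\le U$ such that $\iota_{WB}$ lands in $V$. By (N1), $W\le V$.

Now $h'\iota_{VB}=g=w\iota_{WV}\iota_{VB}$, so $h'=w\iota_{WV}$. Therefore $f=w\iota_{WA}$ and $f'=w\iota_{WA'}$. ∎

Call the class $[f]$ a *germ*. Its *source* is the domain of $f$. Morphisms act on germs by $k[f]=[kf]$.

Let $\widehat A$ be the set of germs having a representative with codomain $A$. That representative is unique, and $\widehat A$ is closed under the action. Since $f\sim f\iota$ for every inclusion $\iota$ composable with $f$, we obtain:

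* **(G1)** $\widehat A\cap\widehat B=\bigcup_{U\le A,B}\widehat U$.
* **(G2)** For $g:Z\to B$ and $V\le B$, we have $[g]\in\widehat V$ if and only if $g$ lands in $V$.
* **(G3)** $A\le B$ if and only if $\widehat A\subseteq\widehat B$, if and only if $[1_A]\in\widehat B$.

For the nontrivial implication in (G3), suppose $[1_A]\in\widehat B$. Then $1_A$ lands in some $U\le A,B$, and (N1) gives $A\le U\le B$.

For a component $c$, put $T_c=\bigcup_{A\in c}\widehat A$. Call a subset of $T_c$ *open* if it is a union of sets $\widehat A$.

Define $\mathbf J\mathbb C$ as follows. Its objects are the components of $\mathbb C$. A map $c\to d$ is a partial function $\varphi:T_c\rightharpoonup T_d$, written on the right, which has open domain, preserves sources, and satisfies
$$(kx)\varphi=k(x\varphi)\qquad(x\in\operatorname{dom}\varphi).$$

Each $f:A\to B$ gives such a map $\widehat f$, with domain $\widehat A$, by $[k]\widehat f=[kf]$ for $k:Z\to A$. Conversely, since $[k]=k[1_A]$:

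* **(G4)** If $\widehat A\subseteq\operatorname{dom}\varphi$ and $f$ represents $[1_A]\varphi$, then $\varphi$ agrees with $\widehat f$ on $\widehat A$.

**Proposition 4.2.** $\mathbf J\mathbb C$ is an Alexandrov restriction category. The assignments $A\mapsto\widehat A$ and $f\mapsto\widehat f$ define an isomorphism $\mathbb C\cong\mathbf P[\mathbf J\mathbb C]$ of pre-inclusion categories.

*Proof.* To show closure under composition, we need only check that $\operatorname{dom}(\varphi\psi)$ is open. Let $x$ lie in this domain.

Write $x=[k]$ with $k:Z\to A$ and $\widehat A\subseteq\operatorname{dom}\varphi$. By (G4), $\varphi$ agrees on $\widehat A$ with $\widehat f$ for some $f:A\to B$. Then $[kf]\in\widehat B\cap\operatorname{dom}\psi$. By (G1), there is $V\le B$ with
$$[kf]\in\widehat V\subseteq\operatorname{dom}\psi.$$
By (G2) and (N2), there is $U\le A$ such that $k$ lands in $U$ and $\iota_{UA}f$ lands in $V$. Thus $\varphi$ maps $\widehat U$ into $\widehat V$, and $x\in\widehat U\subseteq\operatorname{dom}(\varphi\psi)$.

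The maps of $\mathbf J\mathbb C$ include the partial identities on all open sets, and they are closed under unions of compatible families. So $\mathbf J\mathbb C$ inherits a join restriction structure from sets and partial functions. We identify its projections with the open sets.

Each $\widehat A$ is prime, because an open set containing $[1_A]$ contains $\widehat A$. Conversely, a prime open set is a union of sets $\widehat A$, so it equals one of them. By (G3), $A\mapsto\widehat A$ is an order isomorphism from $c$ to the prime projections on $c$. Hence $\mathbf J\mathbb C$ is Alexandrov.

A morphism $\widehat A\to\widehat B$ of $\mathbf P[\mathbf J\mathbb C]$ is a map $\varphi$ with domain $\widehat A$ and values in $\widehat B$. The germ $[1_A]\varphi$ has a unique representative $f:A\to B$. By (G4), this is the unique $f:A\to B$ with $\varphi=\widehat f$.

Finally, $\widehat{fg}=\widehat f\,\widehat g$, and $\widehat{\iota_{UA}}$ is the partial identity on $\widehat U$. ∎

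## 5. Proof of Theorem A

**Part 1.** By Lemmas 3.2 and 3.4 and Proposition 3.3, $\mathbf P$ is a 2-functor that is an isomorphism on hom-categories. By Proposition 4.2, it is surjective on objects up to isomorphism.

**Part 2.** If $\mathbb X$ is stable, then $\mathbf P[\mathbb X]$ has all preimages by Lemma 3.2.

Conversely, suppose it has all preimages. Let $(s,v)$ be admissible, witnessed by $q$, and let $u$ be the preimage of $v$ under $s:\overline s\to q$. For a prime projection $p\le\overline s$, the definition of preimage and Lemma 3.1 give
$$p\le u\iff psv=ps\iff p\le\overline{sv}.$$
Both $u$ and $\overline{sv}$ lie below $\overline s$ and are joins of primes, so they are equal. Hence $sv$ is prime, and $\mathbb X$ is stable.

Proposition 3.3 matches the 1-cells and 2-cells. The equivalences with partial categories are those quoted in §2.

**Part 3.** We first determine which prehomomorphisms extend to functors.

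**Lemma 5.1.** A prehomomorphism $F:\mathbb X\to\mathbb Y$ of Alexandrov restriction categories extends to a join-preserving restriction functor if and only if
$$1_{FX}=\bigvee_{p\le1_X}Fp,\qquad Fs\,Ft=\bigvee_{r\le st}Fr\tag{2}$$
for all objects $X$ and all composable primes $s,t$. The joins range over primes. The extension is unique.

*Proof.* Necessity and uniqueness hold because every map is a join of primes.

Assume (2). If $s,t\le f$ are prime, then $\overline st=\overline ts$. So (2) and (M1) show that $Fs$ and $Ft$ are compatible. We may therefore define
$$\widetilde Ff=\bigvee_{s\le f}Fs.$$
For primes $s\le t$, applying (M2) to $s\le\overline tt$ gives $Fs\le Ft$. Hence $\widetilde F$ extends $F$.

It preserves joins, since a prime below a join lies below one of its terms. It preserves the bar, since the primes below $\overline f$ are exactly the $\overline s$ with $s\le f$ prime. It preserves identities by (2). Finally,
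$$\widetilde Ff\,\widetilde Fg=\bigvee_{s\le f,\ t\le g}Fs\,Ft=\bigvee_{s\le f,\ t\le g}\widetilde F(st)=\widetilde F(fg).\qquad∎$$

Now let $F$ be invertible. Every prime projection on $FX$ has the form $Fp$ with $p\le 1_X$. If $r'\le Fs\,Ft$ is prime, then $F^{-1}r'\le st$ by (M2). Hence $F$ satisfies (2), and so does $F^{-1}$. Their extensions are mutually inverse by uniqueness. Every isomorphism of restriction categories preserves joins, so no other isomorphism extends $F$. This proves Theorem A. ∎

## 6. Proof of Theorem B

**(a) ⇒ (b).** Adjoin a new identity to each object of $S$, with $\overline1=1$. The four axioms hold when an argument is a new identity, so we obtain a restriction category $S^1$. By Lemma 3.2, $\mathbf L[S^1]$ is an inclusion category, and the new identities bound it. Its full subcategory on the old projections is down-closed and equals $\mathbf L[S]$.

**(b) ⇒ (c).** Objects $A,B$ in one component lie below a common object $T$ of the bounded category. Put $M=\iota_{AT}^{-1}B\le A$. Since $\iota_{MT}$ lands in $B$, (N1) gives $M\le B$. If $W\le A,B$, then $\iota_{WA}$ lands in $M$, so $W\le M$. Thus $M$ is the meet, and it lies in $\mathbb C$ by down-closure.

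**(c) ⇒ (a).** By Theorem A, we may take $\mathbb C=\mathbf P[\mathbb X]$ with $\mathbb X$ stable. We show that the primes of $\mathbb X$ are closed under composition.

Let $s,t$ be composable primes. Choose a prime projection $q$ with $sq=s$, and let $v$ be the meet of $q$ and $\overline t$ in $\mathbb C$. The projection $q\overline t$ is the join of the primes below it, and $v$ is the greatest of these. So $q\overline t=v$, and
$$\overline{st}=\overline{sq\overline t}=\overline{sv}.$$
This is prime by stability. The primes therefore form a restriction semicategory $S$ with local units, and $\mathbf L[S]=\mathbf P[\mathbb X]$.

The asserted 2-equivalence now follows from Lemma 3.2 and Proposition 3.3. It remains to prove the three numbered statements.

**1.** In $\mathbf L[S]$, meets are products of projections and $f^{-1}v=\overline{fv}$. So restriction semifunctors preserve both.

Conversely, suppose a prehomomorphism $F$ preserves both. Given composable $f,g$, choose a projection $b$ with $fb=f$. Then $\overline{fg}=f^{-1}(b\wedge\overline g)$, so
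$$\overline{F(fg)}=\overline{Ff\,Fb\,\overline{Fg}}=\overline{Ff\,Fg}.$$
By (M2) and (1), $F(fg)=Ff\,Fg$.

**2.** An identity is the greatest projection on its object. Conversely, let $t$ be the greatest projection on an object. Then $tf=t\overline ff=f$ for maps $f$ out of that object. For a map $g$ into it, choose a projection $e$ with $ge=g$; then $gt=get=g$. So $S$ has identities exactly when $\mathbf L[S]$ is bounded, and preserving identities means preserving maximal objects.

In this case $ab=\iota_{a1}^{-1}b$ for projections $a,b$ on the same object. If $F$ preserves preimages, then $F(ab)=\overline{Fa\,Fb}=Fa\,Fb$. Thus every inclusion functor preserves meets, and statement 1 applies.

**3.** A restriction natural transformation between restriction functors is a family of maps $\varphi_X:FX\to GX$ with $\overline{\varphi_X}=1$ and
$$Ff\,\varphi_Y=F\overline f\,\varphi_X\,Gf\qquad(f:X\to Y).\tag{3}$$
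It is total in the sense of [LL] if it is natural.

Given a transformation $\alpha$, put $\varphi_X=\alpha_{1_X}$. Taking $(s,q)=(e,1_X)$ in (T) gives $\alpha_e=Fe\,\varphi_X$. Taking $(s,q)=(f,1_Y)$ then gives (3). Conversely, (3) implies (T) for the family $\alpha_e=Fe\,\varphi_X$. These constructions are mutually inverse and respect compositions.

If $\alpha$ is total, then $\varphi_X\,G\overline f=\alpha_{\overline f}$, so $\varphi_X\,Gf=Ff\,\varphi_Y$. If $\varphi$ is natural and $u\le e$, then $\alpha_e\,Gu=Fe\,Fu\,\varphi_X=\alpha_u$. ∎

## 7. Proof of Theorem C

Restriction categories with a fixed set of objects form a many-sorted variety, so they can be given by generators and relations.

Let $\mathbf E\mathbb C$ have the components of $\mathbb C$ as objects. For each $f:A\to B$, take a generator $\langle f\rangle$ from the component of $A$ to that of $B$. For $f:A\to B$, $g:B\to C$ and $V\le B$, impose
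$$\langle fg\rangle=\langle f\rangle\langle g\rangle,\qquad \overline{\langle f\rangle}=\langle1_A\rangle,\qquad \langle\iota_{VB}\rangle=\langle1_V\rangle,\qquad \overline{\langle f\rangle\langle1_V\rangle}=\langle1_{f^{-1}V}\rangle.$$

**The adjunction.** Consider an interpretation of the generators in a restriction category $\mathbb Y$. The first two relations say that $A\mapsto\langle1_A\rangle$ and $f\mapsto\langle f\rangle$ define a functor $\mathbb C\to\mathbf L[\mathbb Y]$. The third then says that it preserves inclusions. By Lemma 3.2, the fourth says that it preserves preimages.

Conversely, an inclusion functor sends each component into the projections on a single object, so it gives such an interpretation. This bijection is natural in $\mathbb Y$. Thus $\mathbf E\dashv\mathbf L$, with $\eta A=\langle1_A\rangle$ and $\eta f=\langle f\rangle$.

**The unit is an embedding.** By Proposition 4.2, Theorem A(2) and Lemma 3.2, the assignment $f\mapsto\widehat f$ is an inclusion functor $\mathbb C\to\mathbf L[\mathbf J\mathbb C]$. It induces a restriction functor
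$$\pi:\mathbf E\mathbb C\to\mathbf J\mathbb C,\qquad \pi\langle f\rangle=\widehat f.$$
Applying $\pi$ and Proposition 4.2 shows that $\eta$ is faithful, order-reflecting and injective on objects.

**The unit is full.** The relations give $\langle h\iota_{UA}\rangle=\langle h\rangle\langle1_U\rangle=\langle h\rangle$. So $\langle f\rangle$ depends only on the germ $x=[f]$, and we may write it as $\langle x\rangle$. We claim that every map $w$ of $\mathbf E\mathbb C$ satisfies
$$\langle x\rangle\,w=\langle x(\pi w)\rangle\qquad\text{for all }x\in\operatorname{dom}\pi w.\tag{4}$$

We use induction on a term representing $w$. The claim is clear for identities. For a generator, it is the first relation. It passes to composites by applying it twice.

Suppose it holds for $w$, and let $x\in\operatorname{dom}\pi\overline w=\operatorname{dom}\pi w$ have source $Z$. Then $x(\pi w)$ also has source $Z$, so
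$$\langle x\rangle\,\overline w=\overline{\langle x\rangle w}\,\langle x\rangle=\overline{\langle x(\pi w)\rangle}\,\langle x\rangle=\langle1_Z\rangle\langle x\rangle=\langle x\rangle.$$
This is (4) for $\overline w$, and the induction is complete.

Now let $w:\eta A\to\eta B$. Then $\pi w$ has domain $\widehat A$ and values in $\widehat B$. So $[1_A](\pi w)=[f]$ for some $f:A\to B$. By (4),
$$w=\overline w\,w=\langle1_A\rangle w=\langle f\rangle.$$

**Consequences.** The unit identifies $\mathbb C$ with a full subcategory closed under preimages. Any such subcategory of an inclusion category is itself an inclusion category. This proves statement 1.

Restriction functors $\mathbf E\mathbb C\to\mathbf E\mathbb D$ correspond to inclusion functors $\mathbb C\to\mathbf L[\mathbf E\mathbb D]$. Such a functor factors through the embedded copy of $\mathbb D$ exactly when it does so on objects. This proves statement 2. ∎

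## 8. Examples and sharpness

**Examples 8.1.** The first three examples separate the rows of the table in §1.

1. Finite subsets of $\mathbb N$, with all functions and subset inclusions, form an unbounded inclusion category with meets. It corresponds under Theorem B to the restriction semigroup of finite partial functions on $\mathbb N$.

2. Stone spaces, with continuous maps and inclusions of clopen subspaces, form an inclusion category. Take two one-point compactifications of $\mathbb N$ with different points at infinity. Their common clopen subspaces are exactly the finite subsets of $\mathbb N$. So they lie in one component but have no meet, and by Theorem B this category is not of the form $\mathbf L[S]$. It also lacks images: the map selecting a point at infinity lands in no least clopen subspace. Theorems A and C still apply.

3. Nonempty open real intervals, with continuous maps and subset inclusions, form a pre-inclusion category. For (N2), take the connected component of the set-theoretic preimage of $V$ that contains the image of $k$. It is not an inclusion category, since $(1,4)$ has no preimage under squaring on $\mathbb R$.

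4. Suppose every morphism is uniquely a map from a given wide subcategory followed by an inclusion, as in an IS-category [GS2]. Call the middle object its image. By uniqueness, a morphism lands in $V$ exactly when its image is below $V$. This gives (N1). For (N2), take $U$ to be the image of $k$; then $kf$ and $\iota_{UA}f$ have the same image. So Theorem A(1) covers these categories too.

The bounded theorem cannot be extended by simply deleting the word "bounded", even if one changes the construction.

**Proposition 8.2.** There is no biequivalence between $\mathsf{RCat}$ and $\mathsf{NCat}$, or between their lax versions.

*Proof.* Each of these 2-categories has the one-morphism category $\mathbf 1$ as terminal object. The following property is invariant under biequivalence: whenever the category $\operatorname{Hom}(\mathbf1,Z)$ is equivalent to the terminal category, $Z$ is equivalent to $\mathbf1$.

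Inclusion categories have this property. Indeed, $\operatorname{Hom}(\mathbf1,\mathbb C)\cong\mathbb C$. If this is equivalent to the terminal category, then all its squares are pullbacks, so the equivalence holds in $\mathsf{NCat}$.

On the other hand, a one-object restriction category equivalent to $\mathbf1$ is trivial. An equivalence provides an invertible 2-cell $\beta$ from the constant endofunctor to the identity. Equation (3) gives $\beta=\beta f$ for every $f$, so $f=1$.

Now take the monoid $M=\{0,1\}$ with both elements projections. Then $\operatorname{Hom}(\mathbf1,M)$ is terminal, but $M$ is not equivalent to $\mathbf1$. ∎

**Remark 8.3 (antisymmetry).** In [LL], $A\le B\le A$ is only required to imply $A\cong B$. Antisymmetry is needed if their theorem is read as a strict 2-equivalence.

To see this, take two objects $a,t$ with exactly one morphism between each ordered pair, and give both the enlargement $t$. This local category is equivalent to $\mathbf1$, is not isomorphic to $\mathbf1$, and receives exactly one local functor from $\mathbf1$. By the preceding proof, no restriction category has these three properties.

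Nothing is lost up to biequivalence. In an inclusion category in the wider sense, $A\le B\le A$ makes the two inclusions mutually inverse. Choose one object from each class of mutually included objects. The full subcategory on these is antisymmetric, and conjugation by the invertible inclusions gives a retraction onto it. The two functors are inverse equivalences, they preserve inclusions and pullbacks, and natural isomorphisms are total. Hence the equivalences with $\mathsf{NCat}$ and $\mathsf{NCat}_{\rm lax}$ in Theorem A hold for the wider definition as biequivalences.
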